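\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{\textsc{Real coverings, spin Hurwitz numbers, and topological recursion for signed non-orientable constellations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count branched coverings of a real curve by closed surfaces, orientable or not, with odd ramification above the real locus. Each covering receives a sign, given by the number of closed curves obtained by walking straight ahead along the preimage of the real locus.

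When all branch points are real, we prove that the signed count in Euler characteristic $2-2g$ equals $2^{g-1}$ times the spin Hurwitz number of genus $g$. This holds for any number of prescribed profiles and any base curve with real points. It gives an exact relation between the non-orientable and the orientable hypermaps of each odd degree profile.

When non-real branch points are counted with a rational weight $G$, the generating function is Orlov's hypergeometric 2-BKP tau function with weight $G(k)G(1-k)$. Every rational weight arises in this way, so the model is a BKP counterpart of weighted Hurwitz numbers. We express its correlators, on every surface and with internal faces of both colours, through the Eynard--Orantin recursion on an explicit rational curve. We also obtain a finite ribbon graph formula for the intersection numbers of Norbury's class $\Theta$.
\end{abstract}

\section{Introduction}

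\subsection{Context}

The weighted Hurwitz numbers of Guay-Paquet and Harnad \cite{GPH} are now well understood. Their generating functions are the Orlov--Scherbin tau functions of the 2-Toda hierarchy. For rational weights they obey the topological recursion (TR) of \cite{EO}. This was proved without internal faces in \cite{ACEH,BDKS}, and with internal faces by Bonzom, Chapuy, Charbonnier and Garcia-Failde \cite{BCCG}. Two neighbouring theories are less complete.

The first concerns non-orientable surfaces. Goulden and Jackson counted hypermaps on all surfaces with zonal polynomials \cite{GJa}, and proposed a one-parameter deformation of that count, the $b$-conjecture \cite{GJb}. The corresponding weighted Hurwitz numbers were constructed by Chapuy and Do\l\k{e}ga \cite{CD}, and the structure of their topological expansions is raised as a question in \cite{BCCG}. Integrability is known for particular weights \cite{BCD}, and a refined recursion is known for spectral curves of degree two \cite{CDO}.

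The second is the spin Hurwitz theory of Eskin, Okounkov and Pandharipande \cite{EOP}, in which a covering with odd ramification is weighted by the parity of a theta characteristic. It is governed by Schur $Q$-functions \cite{Gun}, and it leads to the BKP hierarchy and to variants of TR \cite{Lee,GKL,AS,ABDKS}. The relevant analogues of the Orlov--Scherbin series are Orlov's hypergeometric BKP tau functions \cite{Orl}. Alexandrov and Shadrin \cite{AS} observed that the construction of \cite{GPH} has no direct counterpart for them: spin Hurwitz numbers produce these series only after the weights of the profiles have been ``completed''.

\subsection{Overview}

We show that the two theories coincide once non-orientable coverings are given a natural sign. The main results are the real/spin correspondence (Theorem~\ref{thm:spin}), the interpretation of Orlov's tau functions as generating functions of real coverings (Theorem~\ref{thm:bkp}), and the computation of their correlators on all surfaces by TR (Theorem~\ref{thm:tr}). Applications to the class $\Theta$ and to the $b$-conjecture are given in Section~\ref{sec:appl}.

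The algebraic input is a theorem of Stembridge \cite{Ste}. He found that a twisted Hecke algebra of the hyperoctahedral group has, up to scalars, the character table of spin representations. Our contribution is to identify the coverings and the sign that this algebra counts, and to draw the consequences. Since we need exact signs, we include a short proof of his theorem in our normalisation. We also rely on Gunningham's formula \cite{Gun}, on Orlov's relation between BKP and Toda tau functions \cite{Orl}, and on the main theorems of \cite{BCCG}.

Other signed real Hurwitz numbers were introduced by Itenberg and Zvonkine \cite{IZ}, for polynomials, and by Georgieva and Ionel \cite{GI}, for coverings without real branch points. The doubled diagrams used below also relate linear and spin characters in the work of Matsumoto and \'Sniady \cite{MS}.

Our method needs both the sign and the oddness of the real profiles. It does not give the topological expansion of the unsigned or $b$-deformed counts. It also falls well short of the $b$-conjecture, for which we obtain only an inequality and some special cases.

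\subsection{Definition of the model}\label{sec:model}

Let $\Sigma$ be a compact connected Riemann surface with an antiholomorphic involution. We assume that the fixed locus $\Sigma(\R)$ consists of $o\geq1$ circles, called \emph{ovals}. The quotient $\Delta$ of $\Sigma$ by the involution is a surface with $o$ boundary components, and $\chi(\Delta)=\chi(\Sigma)/2$.

A \emph{real covering} is a holomorphic branched covering $f:C\to\Sigma$ together with a \emph{fixed-point-free} antiholomorphic involution of $C$ lifting that of $\Sigma$. The quotient $S$ of $C$ is a closed surface, which need not be orientable. We call $f$ \emph{connected} if $S$ is connected. The degree of $f$ is an even number $2d$. Above a real point the ramification profile has the form $\mu\cup\mu$ with $\mu\vdash d$, and we call $\mu$ the \emph{real profile}.

A partition is \emph{odd} if all its parts are odd. Fix $k$ real points with odd real profiles $\mu^1,\dots,\mu^k\vdash d$. Fix also $s$ pairs of conjugate points with arbitrary profiles $\nu^1,\dots,\nu^s\vdash 2d$. If there is no other branching, then
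\begin{equation}\label{eq:RH}
\chi(S)=d\,\chi(\Sigma)-\sum_{i=1}^k\bigl(d-\ell(\mu^i)\bigr)-\sum_{j=1}^s\bigl(2d-\ell(\nu^j)\bigr).
\end{equation}
The number $2-\chi(S)$ is the \emph{Euler genus} of a connected covering.

The preimage of $\Sigma(\R)$ projects to a graph in $S$, in which a point of ramification index $e$ is a vertex of valency $2e$. Leaving each vertex by the edge opposite to the incoming one decomposes this graph into closed \emph{straight curves}. Let $c(f)$ be their number.

\begin{defn}[Signed real Hurwitz numbers]
The sign of $f$ is $\varepsilon(f)=(-1)^{od-c(f)}$. We set
\[
R(\mu^1,\dots,\mu^k;\nu^1,\dots,\nu^s)=\sum_{f}\frac{\varepsilon(f)}{|\Aut f|},
\]
where the sum is over connected real coverings with these profiles. The same sum over all real coverings, connected or not, is denoted by $R^\bullet$.
\end{defn}

\medskip
{\noindent\bf Combinatorial description.}
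A \emph{matching} is a fixed-point-free involution of $[2d]$, which we also view as a set of $d$ pairs. Two matchings $\delta,\delta'$ have \emph{type} $\mu$ if their union consists of cycles of lengths $2\mu_1,2\mu_2,\dots$

If $\mu$ is odd, then $\delta'\delta$ has odd order. Exactly one of its powers is then a square root of it, and we denote this power by $\rho(\delta',\delta)$. Conjugation by $\delta$ inverts $\rho=\rho(\delta',\delta)$, so $\rho\delta\rho^{-1}=\rho^2\delta=\delta'$.

The permutation $\rho$ sends each pair of $\delta$ to the diametrically opposite pair of $\delta'$ in the same cycle. Indeed, number a cycle by $\mathbb Z/2e$, so that $\delta$ pairs $2i$ with $2i+1$ and $\delta'$ pairs $2i+1$ with $2i+2$. Then $\rho$ adds $e+1$ to even points and subtracts $e+1$ from odd points, so it maps $\{0,1\}$ to $\{e,e+1\}$.

Over the interior of $\Delta$, the map $S\to\Delta$ is an ordinary branched covering of degree $2d$. Along the boundary it folds the sheets in pairs. Follow a loop just inside an oval which carries $m$ branch points. We record successive matchings $\delta_0,\dots,\delta_m$, with $(\delta_{i-1},\delta_i)$ of the prescribed types, and the monodromy $\pi$ of the loop. They satisfy $\pi\delta_m\pi^{-1}=\delta_0$. Conversely, a covering of the interior together with such matchings determines $f$.

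The pairs of $\delta_i$ are the edges of the graph above the $i$-th arc of the oval. Hence the straight curves above this oval are the cycles of
\begin{equation}\label{eq:holonomy}
\pi\,\rho(\delta_m,\delta_{m-1})\cdots\rho(\delta_1,\delta_0)
\end{equation}
acting on the $d$ pairs of $\delta_0$. So $\varepsilon(f)$ is the product, over the ovals, of the signatures of these permutations of pairs.

For $\Sigma=\PP^1$ with three real branch points and $s=0$, we recover the triples of matchings that encode hypermaps on arbitrary surfaces \cite{GJa}.

\medskip
{\noindent\bf Weighted real coverings.}
Fix signs $\epsilon_1,\dots,\epsilon_M$ and variables $\mathbf u=(u_1,\dots,u_M)$, and put
\[
G(z)=\prod_{i=1}^M(1+u_iz)^{\epsilon_i}.
\]
Take $\Sigma=\PP^1$ with two real branch points. Consider the tuples $(\delta_0,\delta_1,\delta_2,\pi_1,\dots,\pi_M)$ on $[2d]$ with the following properties.
\begin{itemize}
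\item The matchings $(\delta_0,\delta_1)$ and $(\delta_1,\delta_2)$ have odd types $\mu$ and $\mu'$.
\item If $\epsilon_i=1$, then $\pi_i$ is a permutation, and $\ell_i$ is $2d$ minus its number of cycles.
\item If $\epsilon_i=-1$, then $\pi_i$ is a sequence of $\ell_i$ transpositions whose larger entries weakly increase.
\item The product $\pi$ of all these permutations and transpositions satisfies $\pi\delta_2\pi^{-1}=\delta_0$.
\end{itemize}
Each tuple defines a real covering with $\chi(S)=\ell(\mu)+\ell(\mu')-\sum_i\ell_i$. When all $\epsilon_i=1$ we call it a \emph{real constellation}. The parts of $\mu$ and $\mu'$ play the role of white and black faces. Summing over all tuples, we define
\[
\tau^\R=\sum_{d\geq0}\frac{t^d}{(2d)!}\sum\varepsilon\;p_\mu\,q_{\mu'}\prod_{i=1}^M(\epsilon_iu_i)^{\ell_i}.
\]
The sign is multiplicative over components, so $\log\tau^\R$ counts connected tuples. Let $F^\R_h$ be its part of Euler genus $h$; here $h$ may be odd.

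Throughout, $D_1,D_2$ are odd positive integers bounding the degrees of internal faces. The correlators with $n\geq1$ boundaries are
\[
W^\R_{h,n}(x_1,\dots,x_n)=\nabla_{x_1}\cdots\nabla_{x_n}F^\R_h,\qquad
\nabla_x=\sum_{i\geq1}i\,x^{-i-1}\frac{\partial}{\partial p_i}.
\]
After differentiating, we set $p_i=0$ unless $i$ is odd and $i\leq D_1$, and $q_i=0$ unless $i$ is odd and $i\leq D_2$.

\medskip
{\noindent\bf Notation.}
For a strict partition $\lambda$, we normalise the Schur function $Q_\lambda(\mathbf p)$ by
\[
\sum_{j\geq0}Q_{(j)}z^j=\exp\sum_{i\text{ odd}}\frac{p_i}{i}z^i .
\]
This is the function of \cite[III.8]{Mac} with each $p_i$ replaced by $p_i/2$. For the scalar product $\langle p_\mu,p_{\mu'}\rangle=2^{\ell(\mu)}z_\mu\delta_{\mu\mu'}$ one has $\langle Q_\lambda,Q_{\lambda'}\rangle=2^{\ell(\lambda)}\delta_{\lambda\lambda'}$. For $\lambda\vdash d$ we write
\[
a^\lambda_\mu=[p_\mu]Q_\lambda,\qquad a^\lambda=a^\lambda_{1^d}.
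\]
The \emph{double} $\hat\lambda\vdash2d$ is the partition $(\lambda_1,\lambda_2,\dots\mid\lambda_1-1,\lambda_2-1,\dots)$ in Frobenius notation. Its $i$-th diagonal hook has $2\lambda_i$ boxes, with contents $1-\lambda_i,\dots,\lambda_i$.

\section{Main results}

\subsection{Main result I: the real/spin correspondence}

Fix an even theta characteristic $\vartheta$ on $\Sigma$. A holomorphic covering $f:C\to\Sigma$ whose ramification indices $e_P$ are all odd carries the theta characteristic
\[
\vartheta_f=f^*\vartheta\otimes\mathcal O\Bigl(\sum_P\tfrac{e_P-1}{2}\,P\Bigr).
\]
The \emph{parity} of $f$ is $(-1)^{h^0(\vartheta_f)}$. The spin Hurwitz number $H(\mu^1,\dots,\mu^k)$ is the sum of $(-1)^{h^0(\vartheta_f)}/|\Aut f|$ over connected complex coverings of degree $d$ with these profiles.

\begin{thm}[Real/spin correspondence]\label{thm:spin}
Let $\Sigma$ be any real curve with real points, and let $\mu^1,\dots,\mu^k$ be odd partitions of $d$. Define $g$ by $2-2g=d\chi(\Sigma)-\sum_i(d-\ell(\mu^i))$. Then
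\[
R(\mu^1,\dots,\mu^k;\emptyset)=2^{g-1}H(\mu^1,\dots,\mu^k).
\]
\end{thm}

In particular, the left-hand side depends neither on the real structure of $\Sigma$ nor on the distribution of the branch points among the ovals.

For $\Sigma=\PP^1$ and $s=0$, we show in Proposition~\ref{prop:parity} that $\varepsilon(f)$ is the parity of the covering $f$ of degree $2d$ itself. The theorem then says that real spin Hurwitz numbers of degree $2d$ are, up to a power of $2$, complex spin Hurwitz numbers of degree $d$.

Still for $\PP^1$ and $s=0$, we separate the orientable surfaces from the others. Let $O_\pm$ be $d$ times the weighted number of connected complex coverings of parity $\pm1$. Let $N_\pm$ be $2d$ times the weighted number of connected real coverings with $S$ non-orientable and $\varepsilon=\pm1$. For $k=3$, these are numbers of rooted hypermaps with three prescribed degree distributions.

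\begin{cor}\label{cor:NO}
For any odd profiles,
\[
N_+-N_-=(2^g-1)\,O_+-(2^g+1)\,O_- .
\]
\end{cor}

\begin{ex}
For the profiles $(3),(3),(3)$ there is one rooted hypermap on the torus, and its parity is odd. There are three rooted hypermaps on the Klein bottle, so the corollary says that all three have sign $-1$.
\end{ex}

Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS} compute the spin count of hypermaps by a recursion on an elliptic curve. By Theorem~\ref{thm:spin}, their recursion also computes the signed count of odd hypermaps on all surfaces. The factor $2^{g-1}$ that appears as a convention in their potential is the factor in the theorem.

\subsection{Main result II: hypergeometric BKP tau functions}

For a function $r$ with $r(j)=r(1-j)$, Orlov's hypergeometric tau function of the 2-BKP hierarchy \cite{Orl} is
\[
\tau^B_r=\sum_{\lambda\text{ strict}}2^{-\ell(\lambda)}Q_\lambda(\mathbf p)Q_\lambda(\mathbf q)\prod_{i=1}^{\ell(\lambda)}r(1)r(2)\cdots r(\lambda_i).
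\]

\begin{thm}[Weighted real Hurwitz numbers]\label{thm:bkp}
We have $\tau^\R=\tau^B_r$ with $r(j)=t\,G(j)\,G(1-j)$. Every nonzero rational function $r$ with $r(j)=r(1-j)$ has this form, for suitable complex values of the parameters.
\end{thm}

Thus all of Orlov's series with rational weight count honest coverings with the weights of \cite{GPH}, and no completion is needed. Remark~\ref{rem:completion} explains how the completion of \cite{AS} arises from this model.

\subsection{Main result III: topological recursion}

Double the list of parameters to $\mathbf w=(u_1,\dots,u_M,v_1,\dots,v_M)$, and give $v_i$ the sign $\epsilon_i$. An index $a$ will run over these $2M$ parameters. Consider the ordinary Orlov--Scherbin series
\[
\tau(t,\mathbf w)=\sum_{\xi}t^{|\xi|}s_\xi(\mathbf p)s_\xi(\mathbf q)\prod_{\Box\in\xi}\prod_a\bigl(1+w_a\,c(\Box)\bigr)^{\epsilon_a},
\]
where $\xi$ runs over all partitions and $c(\Box)$ is the content. Let $F_g$ be the genus $g$ part of $\log\tau$. Let $W_{g,n}=\nabla_{x_1}\cdots\nabla_{x_n}F_g$, with the same specialisation of $\mathbf p,\mathbf q$ as above.

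We recall the solution of this orientable model. Define polynomials $A^{(a)}$ in $z$ and $B^{(a)}$ in $z^{-1}$, order by order in $t$, by
\begin{equation}\label{eq:AB}
A^{(a)}=1+w_a\sum_{j\leq D_2}q_jt^j\Bigl\{\frac{z^j\mathcal B^j}{B^{(a)}}\Bigr\}^{\geq},\qquad
B^{(a)}=1+w_a\sum_{j\leq D_1}p_j\Bigl[\frac{z^{-j}\mathcal A^j}{A^{(a)}}\Bigr]^{<}.
\end{equation}
Here $\mathcal A=\prod_a(A^{(a)})^{\epsilon_a}$ and $\mathcal B=\prod_a(B^{(a)})^{\epsilon_a}$. The braces keep the nonnegative powers in the expansion at $z=\infty$, and the brackets keep the negative powers in the expansion at $z=0$. The spectral curve is
\[
X(z)=\frac{\mathcal A(z)}{z},\qquad X(z)Y(z)=\frac{A^{(a)}(z)B^{(a)}(z)-1}{w_a}\quad\text{(for any $a$)}.
\]
Put $P(y)=\sum_{j\leq D_2}q_jy^j$. We call the parameters \emph{generic} if all $w_a$ are nonzero, the polynomial $\prod_a(1+w_aP)$ has $2MD_2$ distinct roots, and so does the equation
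\begin{equation}\label{eq:initial}
yP'(y)\sum_a\frac{\epsilon_aw_a}{1+w_aP(y)}=1 .
\end{equation}
At a root of \eqref{eq:initial} one has $yP'(y)\neq0$. Hence the analytic assumptions of \cite{BCCG} hold.

\begin{thm}[{\cite[Section 2]{BCCG}}]\label{thm:bccg}
Take generic parameters and small $t\neq0$, and substitute $x_i=X(z_i)$ with $z_i$ near $0$. Then
\[
W_{0,1}=Y(z_1)-\sum_jp_jx_1^{j-1},\qquad
W_{0,2}\,\dd x_1\dd x_2=\frac{\dd z_1\dd z_2}{(z_1-z_2)^2}-\frac{\dd x_1\dd x_2}{(x_1-x_2)^2}.
\]
For $2g-2+n>0$, the differential $W_{g,n}\,\dd x_1\cdots\dd x_n$ is the one given by the Eynard--Orantin recursion on $(\PP^1,X,Y)$. It is rational in the $z_i$. Its poles lie at the $2MD_2$ simple ramification points of $X$, and have order at most $6g-4+2n$.
\end{thm}

To pass to non-orientable surfaces we need a single vector field on the parameter space,
\[
\D=\sum_{i=1}^Mv_i^2\frac{\partial}{\partial v_i}-\Bigl(\sum_{i=1}^M\epsilon_iv_i\Bigr)t\frac{\partial}{\partial t}.
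\]
It acts on correlators at fixed $x_1,\dots,x_n$.

\begin{thm}[Correlators of real coverings]\label{thm:tr}
For all $h\geq0$ and $n\geq1$, as formal series in $t$,
\begin{equation}\label{eq:main}
W^\R_{h,n}(x_1,\dots,x_n)=\frac1{2^{n+1}}\sum_{\eta\in\{\pm1\}^n}\ \sum_{2g+j=h}\frac1{j!}\bigl(\D^jW_{g,n}\bigr)(\eta_1x_1,\dots,\eta_nx_n)\Big|_{\mathbf v=-\mathbf u}.
\end{equation}
If $q_{D_2}\neq0$, the point $\mathbf w=(\mathbf u,-\mathbf u)$ is generic for all $\mathbf u$ outside a proper algebraic subset. For such $\mathbf u$ and small $t\ne0$, each term of \eqref{eq:main} is therefore computed by Theorem~\ref{thm:bccg}.
\end{thm}

\begin{cor}[Structure of generating functions]\label{cor:structure}
For these parameters, the differential
\[
W^\R_{h,n}\bigl(X(z_1),\dots,X(z_n)\bigr)\,\dd X(z_1)\cdots\dd X(z_n)
\]
is rational in $z_1,\dots,z_n$ for all $h$ and $n$. If $n\geq2$ and $(h,n)\neq(0,2)$, its only poles are at the ramification points of $X$, and they have order at most $3h-4+2n$.
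\end{cor}

\section{Ordered matchings and proof of the correspondence}

\subsection{The transfer operators}

Let $V$ be the vector space spanned by the matchings of $[2d]$ with their pairs listed in some order, where reordering the pairs multiplies the vector by the signature. Choosing one order for each $\delta$ gives a basis $[\delta]$, which we declare orthonormal.

The group $\Sym_{2d}$ acts on $V$, with Frobenius characteristic $e_d[h_2]$. By Littlewood's identity \cite[I.5, Ex.~9 and I.8, Ex.~6]{Mac},
\begin{equation}\label{eq:V}
V\cong\bigoplus_{\lambda\vdash d\text{ strict}}S^{\hat\lambda},
\end{equation}
where $S^\xi$ is the irreducible module indexed by $\xi$. Let $E_\lambda$ be the projector onto $S^{\hat\lambda}$.

For an odd partition $\mu$, define
\[
T_\mu[\delta]=\sum_{\delta'\,:\ (\delta,\delta')\text{ of type }\mu}\rho(\delta',\delta)\cdot[\delta].
\]
The term indexed by $\delta'$ is $\pm[\delta']$. The operator $T_\mu$ commutes with $\Sym_{2d}$. It is symmetric, because $\rho(\delta,\delta')=\rho(\delta',\delta)^{-1}$. There are $(2d)!/(2^{\ell(\mu)}z_\mu)$ ordered pairs of matchings of type $\mu$, so
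\begin{equation}\label{eq:trace}
\frac{\tr(T_\mu T_{\mu'})}{(2d)!}=\frac{\delta_{\mu\mu'}}{2^{\ell(\mu)}z_\mu}.
\end{equation}

Odd and strict partitions of $d$ are equinumerous. By \eqref{eq:V} and \eqref{eq:trace}, the $T_\mu$ therefore form a basis of the commutant of $\Sym_{2d}$ on $V$. Define a linear map on this commutant by
\[
\ch(T_\mu)=\frac{p_\mu}{2^{\ell(\mu)}z_\mu}.
\]
By \eqref{eq:trace}, it carries the form $\tr(AB)/(2d)!$ to $\langle\cdot,\cdot\rangle$.

\begin{lem}\label{lem:triangular}
For a strict partition $\kappa\vdash d$, the product $\prod_iQ_{(\kappa_i)}$ lies in the span of the $\ch(E_\lambda)$ with $\lambda\geq\kappa$ in dominance order.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_{2d}$ be the standard basis of $\C^{2d}$. Define the equivariant map
\[
\phi:V\to\Lambda^d\C^{2d},\qquad \phi[\delta]=\bigwedge_{\{x,y\}\in\delta}(e_x+e_y),
\]
where the factors are taken in the order of the pairs.

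Let $(\delta,\delta')$ have odd type $\mu$, and put $\rho=\rho(\delta',\delta)$. The scalar product of $\phi[\delta]$ and $\phi(\rho[\delta])$ is the determinant of the matrix $\bigl(|I\cap\rho I'|\bigr)$, where $I,I'$ run over the pairs of $\delta$. This matrix has one diagonal block for each cycle of $\delta\cup\delta'$.

Since $\rho$ sends each pair to the opposite one, the block of a cycle of length $2e$ is $\Pi^{(e-1)/2}(1+\Pi)$, where $\Pi$ is the matrix of an $e$-cycle. As $e$ is odd, this block has determinant $2$. The scalar product is therefore $2^{\ell(\mu)}$.

Next, consider the colourings $\gamma$ of $[2d]$ that give colour $i$ to exactly $2\kappa_i$ points. Put
\[
\phi_\kappa[\delta]=\sum_{\gamma\text{ constant on the pairs of }\delta}\gamma\otimes\phi[\delta],
\]
where distinct colourings are orthonormal. A colouring is constant on the pairs of both $\delta$ and $\delta'$ exactly when it is constant on the cycles of $\delta\cup\delta'$.

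Let $L_{\mu\kappa}$ be the number of ways to colour the parts of $\mu$ so that colour $i$ has total size $\kappa_i$. The operator $\phi_\kappa^*\phi_\kappa$ lies in the commutant, so the computation above gives
\[
\phi_\kappa^*\phi_\kappa=\sum_{\mu\text{ odd}}2^{\ell(\mu)}L_{\mu\kappa}T_\mu,
\qquad
\ch(\phi_\kappa^*\phi_\kappa)=\sum_{\mu\text{ odd}}L_{\mu\kappa}\frac{p_\mu}{z_\mu}=\prod_iQ_{(\kappa_i)}.
\]

It remains to see that $\phi_\kappa$ kills $S^{\hat\lambda}$ unless $\lambda\geq\kappa$. The image of $\phi_\kappa$ lies in
\[
\bigoplus_\gamma\bigotimes_i\Lambda^{\kappa_i}\C^{\gamma^{-1}(i)},
\]
whose Frobenius characteristic is $\prod_ih_{\kappa_i}e_{\kappa_i}$. Suppose that $s_{\hat\lambda}$ occurs in this product, and fix $j$.

By the Pieri rules, $\hat\lambda$ contains a diagram of size $2(\kappa_1+\dots+\kappa_j)$ built from $j$ horizontal strips and $j$ vertical strips. This diagram avoids the box $(j+1,j+1)$, so it lies in the first $j$ diagonal hooks of $\hat\lambda$. These hooks contain $2(\lambda_1+\dots+\lambda_j)$ boxes. Hence $\lambda\geq\kappa$.
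\end{proof}

\begin{prop}[Stembridge \cite{Ste}]\label{prop:stembridge}
The operator $T_\mu$ acts on $S^{\hat\lambda}$ as the scalar $a^\lambda_\mu/a^\lambda$. Moreover,
\[
\frac{\dim S^{\hat\lambda}}{(2d)!}=2^{-\ell(\lambda)}(a^\lambda)^2.
\]
\end{prop}

\begin{proof}
We use the triangularity argument familiar from zonal polynomials. By \cite[III.8]{Mac}, the products $\prod_iQ_{(\kappa_i)}$ with $\kappa$ strict are unitriangular in the basis $(Q_\lambda)$, involving only $\lambda\geq\kappa$. By Lemma~\ref{lem:triangular} and a count of dimensions, the families $(Q_\lambda)_{\lambda\geq\kappa}$ and $(\ch E_\lambda)_{\lambda\geq\kappa}$ span the same space for every $\kappa$.

Both families are orthogonal. Downward induction in dominance order therefore gives $\ch E_\lambda=c_\lambda Q_\lambda$ for some $c_\lambda\neq0$. Then
\[
\frac{\tr(E_\lambda T_\mu)}{(2d)!}=\langle c_\lambda Q_\lambda,\ch T_\mu\rangle=c_\lambda a^\lambda_\mu,
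\qquad
\frac{\tr(E_\lambda^2)}{(2d)!}=2^{\ell(\lambda)}c_\lambda^2 .
\]
Since $T_{1^d}$ is the identity, we get $\dim S^{\hat\lambda}/(2d)!=c_\lambda a^\lambda=2^{\ell(\lambda)}c_\lambda^2$. Thus $c_\lambda=2^{-\ell(\lambda)}a^\lambda$, and both claims follow.
\end{proof}

\subsection{The character formula}

Let $f_\nu(\xi)$ be the scalar by which the sum of all permutations of type $\nu$ acts on $S^\xi$.

\begin{prop}\label{prop:character}
For every real curve $\Sigma$ with real points,
\[
R^\bullet(\mu^1,\dots,\mu^k;\nu^1,\dots,\nu^s)=\sum_{\lambda\vdash d\text{ strict}}\Bigl(2^{-\ell(\lambda)}(a^\lambda)^2\Bigr)^{\chi(\Sigma)/2}\ \prod_{i=1}^k\frac{a^\lambda_{\mu^i}}{a^\lambda}\ \prod_{j=1}^sf_{\nu^j}(\hat\lambda).
\]
\end{prop}

\begin{proof}
Write $\mathsf h_\xi=(2d)!/\dim S^\xi$. Consider an oval with real profiles $\mu^1,\dots,\mu^m$, and fix its monodromy $\pi$. By \eqref{eq:holonomy}, the sum of the signatures over all choices of matchings $\delta_0,\dots,\delta_m$ is $\tr_V(\pi\,T_{\mu^m}\cdots T_{\mu^1})$. So this oval contributes the central element
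\[
\sum_{\pi\in\Sym_{2d}}\tr_V(\pi\,T_{\mu^m}\cdots T_{\mu^1})\,\pi
\]
of the group algebra. By orthogonality of characters and Proposition~\ref{prop:stembridge}, this element acts on $S^{\hat\lambda}$ as $\mathsf h_{\hat\lambda}\prod_ia^\lambda_{\mu^i}/a^\lambda$. It acts as zero on all other irreducible modules.

The remaining contributions are those of the usual Frobenius formula:
\begin{itemize}
\item an interior branch point of $\Delta$ contributes a class sum;
\item a handle of $\Delta$ contributes $\sum_{\sigma,\sigma'}[\sigma,\sigma']$, which acts on $S^\xi$ as $\mathsf h_\xi^2$;
\item a crosscap of $\Delta$ contributes $\sum_\sigma\sigma^2$, which acts as $\mathsf h_\xi$, because $S^\xi$ is defined over $\R$.
\end{itemize}
The number $R^\bullet$ is $1/(2d)!$ times the coefficient of the identity in the product of all these central elements. This equals the sum over $\xi$ of $\mathsf h_\xi^{-2}$ times the product of their eigenvalues. The total power of $\mathsf h_{\hat\lambda}$ is $-\chi(\Delta)=-\chi(\Sigma)/2$, and Proposition~\ref{prop:stembridge} gives the formula.
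\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Let $H^\bullet$ be the disconnected spin Hurwitz number, and let $\chi$ be the Euler characteristic of the covering curve. For an even theta characteristic, Gunningham's formula \cite{Gun} (see also \cite{GKL,AS}) reads, in our notation,
\[
H^\bullet(\mu^1,\dots,\mu^k)=2^{\chi/2}\sum_{\lambda\vdash d\text{ strict}}\Bigl(2^{-\ell(\lambda)}(a^\lambda)^2\Bigr)^{\chi(\Sigma)/2}\prod_{i=1}^k\frac{a^\lambda_{\mu^i}}{a^\lambda}.
\]
In the notation of \cite[Section 3.2]{AS}, the ratio $a^\lambda_\mu/a^\lambda$ is the central character $f^\lambda_\mu$ of the Sergeev group, and $2^{-\ell(\lambda)}(a^\lambda)^2=2^{-2d-\delta(\lambda)}(\dim V^\lambda/d!)^2$.

By \eqref{eq:RH}, $\chi$ is also the Euler characteristic of $S$. Proposition~\ref{prop:character} therefore gives $R^\bullet=2^{-\chi/2}H^\bullet$. The sign, the parity and the factor $2^{-\chi/2}$ are all multiplicative over components. Taking logarithms of the generating series gives $R=2^{g-1}H$.
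\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NO}]
If $S$ is orientable, then $C$ has two components, exchanged by the involution. Choosing one of them gives a connected complex covering of degree $d$, and each complex covering arises in this way. So orientable surfaces have total weight $(O_++O_-)/(2d)$.

Their sign is $+1$. Indeed, each $\delta_i$ exchanges the sheets of the two components, so the sheets of one component index the pairs of $\delta_0$. Each $\rho(\delta_i,\delta_{i-1})$ preserves this set of sheets and has odd order, so it acts on it as an even permutation.

Multiplying Theorem~\ref{thm:spin} by $2d$ now gives $O_++O_-+N_+-N_-=2^g(O_+-O_-)$.
\end{proof}

\section{Proofs for weighted real coverings}

\subsection{Proof of Theorem~\ref{thm:bkp}}

Let $J_1,\dots,J_{2d}$ be the Jucys--Murphy elements. As in \cite{GPH}, the weighted sum of the products $\pi$ over all choices of $\pi_1,\dots,\pi_M$ is the central element
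\[
\mathcal G=G(J_1)\cdots G(J_{2d}).
\]
It acts on $S^\xi$ as the product of $G$ over the contents of $\xi$. By \eqref{eq:holonomy},
\[
[t^dp_\mu q_{\mu'}]\,\tau^\R=\frac{\tr_V(\mathcal G\,T_{\mu'}T_\mu)}{(2d)!}
=\sum_{\lambda}2^{-\ell(\lambda)}a^\lambda_\mu a^\lambda_{\mu'}\prod_{\Box\in\hat\lambda}G(c(\Box)),
\]
where the second equality is Proposition~\ref{prop:stembridge}. The $i$-th diagonal hook of $\hat\lambda$ contributes $\prod_{j=1}^{\lambda_i}G(j)G(1-j)$. This proves the first claim.

For the second claim, a rational function invariant under $j\mapsto1-j$ is a rational function of $j(j-1)$. It is therefore a constant times a product of factors $\bigl((j-y)(j-1+y)\bigr)^{\pm1}$. Replacing $y$ by $1-y$ if necessary, we may assume $y\neq0$. Then $(j-y)(j-1+y)$ is proportional to $(1+uj)(1+u(1-j))$ with $u=-1/y$. \qed

\begin{rem}\label{rem:completion}
On $V$ we can expand $\mathcal G=\sum_\kappa\mathsf r_\kappa T_\kappa$, with $\kappa$ odd. By \eqref{eq:trace},
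\[
\mathsf r_\kappa=2^{\ell(\kappa)}z_\kappa\,[t^dp_\kappa q_1^d]\,\tau^\R .
\]
So all the non-real branch points can be replaced by one real branch point, whose profile $\kappa$ has weight $\mathsf r_\kappa$. By Theorem~\ref{thm:spin}, the coefficients of $\tau^\R$ then become combinations of spin Hurwitz numbers. This is the type of expansion considered in \cite[Section 3]{AS}, and it shows that the completed weights are themselves signed counts of real coverings.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:tr}}

Orlov's identity (\cite[Proposition 2]{Orl}; see also \cite[Section 3.5]{AS}) states that, if $r(j)=r(1-j)$ and all even-indexed times vanish, then
\[
(\tau^B_r)^2=\sum_\xi s_\xi(\mathbf p)s_\xi(\mathbf q)\prod_{\Box\in\xi}r(c(\Box)).
\]
Note that $1+u(1-c)=(1+u)\bigl(1-\frac{u}{1+u}c\bigr)$. With Theorem~\ref{thm:bkp}, this gives
\[
2\log\tau^\R=\log\tau\Bigl(t\,G(1),\ \mathbf u,\ \Bigl(\frac{-u_i}{1+u_i}\Bigr)_i\Bigr).
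\]

Now replace $\mathbf u,\mathbf p,\mathbf q$ by $\hbar\mathbf u,\mathbf p/\hbar,\mathbf q/\hbar$. Under this scaling, a covering by a surface of Euler characteristic $\chi$ acquires the factor $\hbar^{-\chi}$, in the real model as in the orientable one. Therefore
\[
2\sum_h\hbar^{h}F^\R_h=\sum_g\hbar^{2g}F_g\bigl(t(\hbar),\mathbf u,\mathbf v(\hbar)\bigr),
\qquad t(\hbar)=t\,G(\hbar),\quad v_i(\hbar)=\frac{-u_i}{1+\hbar u_i}.
\]
We have $v_i'=v_i^2$ and $t'=-t\sum_i\epsilon_iv_i$. So $\hbar\mapsto(t(\hbar),\mathbf v(\hbar))$ is the integral curve of $\D$ through $(t,-\mathbf u)$. Taylor's formula gives
\[
F^\R_h=\frac12\sum_{2g+j=h}\frac1{j!}\,\D^jF_g\Big|_{\mathbf v=-\mathbf u},
\]
with the even-indexed times set to zero. The part of $\nabla_x$ involving odd-indexed times is $(\nabla_x+\nabla_{-x})/2$. Applying it $n$ times proves \eqref{eq:main}.

It remains to check genericity, for which one example suffices. The condition on $\prod_a(1+w_aP)$ holds for general $\mathbf u$. At $\mathbf v=-\mathbf u$, equation \eqref{eq:initial} becomes
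\[
\frac{yP'(y)}{P(y)}\sum_{i=1}^M\frac{2\epsilon_i\,u_i^2P(y)^2}{u_i^2P(y)^2-1}=1 .
\]
We show by induction on $M$ that it has $2MD_2$ simple roots for general $\mathbf u$. The case $M=0$ is empty.

Let $u_M\to0$. The $2(M-1)D_2$ simple roots for the first $M-1$ parameters persist. In the region where $\zeta=u_M^2q_{D_2}^2y^{2D_2}$ is of order one, the equation tends to
\[
\sum_{i<M}\epsilon_i+\epsilon_M\frac{\zeta}{\zeta-1}=\frac1{2D_2}.
\]
The right-hand side is not an integer, so this equation has exactly one solution $\zeta$, which is finite, nonzero and simple. It yields $2D_2$ further simple roots. \qed

\subsection{Proof of Corollary~\ref{cor:structure}}

Genericity is an open condition. Hence Theorem~\ref{thm:bccg} applies in a neighbourhood of the given $(t,\mathbf w)$, and its formulas are holomorphic in the parameters there.

Let $\D_z$ denote the action of $\D$ at fixed $z$. On differentials, the action at fixed $X$ is
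\[
\D=\D_z-\sum_{i=1}^n\mathcal L_i,
\]
where $\mathcal L_i$ is the Lie derivative in $z_i$ along the vector field $\psi(z)\partial_z$, with $\psi=\D_zX/X'$. Since $\psi$ is rational in $z$, the operator $\D$ preserves rationality.

We now locate the poles of $\psi$. We have
\[
\frac{X'}{X}=-\frac1z+\sum_a\epsilon_a\frac{A^{(a)\prime}}{A^{(a)}},\qquad
\frac{\D_zX}{X}=\sum_a\epsilon_a\frac{\D_zA^{(a)}}{A^{(a)}} .
\]
As $t\to0$, the polynomial $A^{(a)}(y/t)$ tends to $1+w_aP(y)$. So the zeros of the $A^{(a)}$ are simple, distinct and nonzero for small $t$. Thus $X'/X$ has a simple pole at every pole of $\D_zX/X$. At infinity, $\D_zX/X$ is bounded, while $zX'/X$ tends to the odd integer $2D_2\sum_i\epsilon_i-1$.

It follows that $\psi\partial_z$ has at most simple poles at the ramification points, and is regular elsewhere on $\PP^1$. So, on a differential whose only poles are at ramification points, $\D$ creates no other poles and raises the orders by at most $2$.

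For $2g-2+n>0$, the term $\D^jW_{g,n}$ therefore has poles of order at most $6g-4+2n+2j\leq3h-4+2n$. For $(g,n)=(0,2)$, we have
\[
\D\bigl(W_{0,2}\,\dd x_1\dd x_2\bigr)=-\dd_1\dd_2\,\frac{\psi(z_1)-\psi(z_2)}{z_1-z_2}.
\]
This differential has only poles of order at most $2$ at the ramification points. So $\D^hW_{0,2}$ has poles of order at most $2h\le 3h$ for $h\geq1$.

Finally, we account for the signs $\eta_i$ in \eqref{eq:main}. Suppose that $\mathbf v=-\mathbf u$. Since only odd times are present, the system \eqref{eq:AB} is invariant under changing $z$ to $-z$ and exchanging the indices of $u_i$ and $v_i$. By uniqueness of its solution, $\mathcal A$ is even and $X(-z)=-X(z)$. The substitution $x_i\mapsto-x_i$ is therefore $z_i\mapsto-z_i$. It preserves rationality and permutes the ramification points. \qed

\section{Appendix: the sign as a parity}

\begin{prop}\label{prop:parity}
Let $f:C\to\PP^1$ be a real covering whose branch points are all real, with odd profiles. Then $\varepsilon(f)=(-1)^{h^0(\vartheta_f)}$.
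\end{prop}

\begin{proof}
If $S$ is orientable, both sides equal $1$. Indeed, the left-hand side was computed in the proof of Corollary~\ref{cor:NO}, and the two conjugate components of $C$ have the same $h^0$. So we assume that $C$ is connected.

Here $\pi=1$. The local monodromies of $f$ are $\sigma_i=\delta_i\delta_{i-1}$, and $\sigma_k\cdots\sigma_1=1$. A permutation $\sigma$ of odd order lies in $SO(2d)$, and it has a unique lift $\tilde\sigma$ of odd order in $\mathrm{Spin}(2d)$. Serre's theorem \cite{Ser} states that
\[
\tilde\sigma_k\cdots\tilde\sigma_1=(-1)^{h^0(\vartheta_f)+\sum_P(e_P^2-1)/8}.
\]
Ramification points come in conjugate pairs, so the sum in the exponent is even. We must therefore show that the product of the lifts is $\varepsilon(f)$.

In the Clifford algebra of $\R^{2d}$, put
\[
\gamma[\delta]=\prod_{\{x,y\}\in\delta}\frac{e_x+e_y}{\sqrt2}.
\]
The factors anticommute, so reordering the pairs multiplies $\gamma[\delta]$ by the signature. Conjugation by $\gamma[\delta]$ acts on $\R^{2d}$ as $\pm\delta$.

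Let $\rho=\rho(\delta',\delta)$. The element $\gamma[\delta]\,\tilde\rho^{-1}\gamma[\delta]^{-1}$ has odd order and lifts $\delta\rho^{-1}\delta=\rho$, so it equals $\tilde\rho$. Hence
\[
\gamma\bigl(\rho[\delta]\bigr)=\tilde\rho\,\gamma[\delta]\,\tilde\rho^{-1}=\tilde\rho^{\,2}\,\gamma[\delta],
\]
and $\tilde\rho^{\,2}$ is the lift of odd order of $\delta'\delta$. Iterating around the real circle and using \eqref{eq:holonomy}, we obtain $\varepsilon(f)\,\gamma[\delta_0]=\tilde\sigma_k\cdots\tilde\sigma_1\,\gamma[\delta_0]$.
\end{proof}

\section{Appendix: two applications}\label{sec:appl}

\subsection{A ribbon graph formula for the class $\Theta$}

Let $\Gamma$ be a connected oriented ribbon graph with $v(\Gamma)$ vertices. Giving every edge a half-twist produces a map on a surface that need not be orientable. Its faces are the \emph{zigzags} of $\Gamma$, that is, the closed walks which turn alternately left and right.

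Suppose that each zigzag has length twice an odd number. In each face of the twisted map, join the midpoints of opposite sides. These segments form closed curves, and we let $c(\Gamma)$ be their number.

Let $\Theta_{g,n}$ be Norbury's class on $\overline{\mathcal M}_{g,n}$ \cite{Nor}.

\begin{cor}
If $k_1+\dots+k_n=g-1$, then
\[
\int_{\overline{\mathcal M}_{g,n}}\Theta_{g,n}\,\psi_1^{k_1}\cdots\psi_n^{k_n}
=\frac{4^{1-g}}{\prod_i(2k_i-1)!!}\sum_\Gamma\frac{(-1)^{c(\Gamma)}}{|\Aut\Gamma|}\Bigl(-\frac12\Bigr)^{v(\Gamma)}.
\]
The finite sum is over connected oriented ribbon graphs, of any genus, with exactly $n$ labelled zigzags, of lengths $4k_1+2,\dots,4k_n+2$.
\end{cor}

\begin{proof}
These intersection numbers are generated by the Br\'ezin--Gross--Witten tau function \cite{CGG}. Its expansion in $Q$-functions was proved by Alexandrov \cite{Ale} and by Liu and Yang \cite{LY}. In our notation, these results say that
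\[
\exp\sum_{g,n,\mathbf k}\frac1{n!}\int_{\overline{\mathcal M}_{g,n}}\Theta_{g,n}\prod_i\psi_i^{k_i}\frac{(2k_i-1)!!\,p_{2k_i+1}}2
=\sum_{\lambda\text{ strict}}\frac{a^\lambda Q_\lambda(\mathbf p)}{8^{|\lambda|}2^{\ell(\lambda)}}\prod_i\bigl((2\lambda_i-1)!!\bigr)^2 .
\]
By Theorem~\ref{thm:bkp}, the right-hand side is $\tau^\R$ for $G(z)=1-2z$, $t=-1/8$ and $q_i=\delta_{i,1}$.

For this choice, a covering is a pair $(\delta_0,\pi_1)$, which is an oriented ribbon graph $\Gamma$ with $d$ edges. The graph is drawn on $S$ as the preimage of an arc joining the interior branch point of the disc $\Delta$ to a regular boundary point. Each edge crosses a fold once, so each edge is twisted.

A part $e$ of $\mu$ gives a face with $2e$ sides, and the straight curves join opposite sides of the faces. The weight of $\Gamma$ is therefore
\[
(-1)^{d-c(\Gamma)}\Bigl(-\frac18\Bigr)^d(-2)^{2d-v(\Gamma)}=2^{-d}(-1)^{c(\Gamma)}\Bigl(-\frac12\Bigr)^{v(\Gamma)}.
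\]
Take logarithms and use $d=\sum_i(2k_i+1)=2g-2+n$.
\end{proof}

For $(g,n)=(1,1)$ the two graphs are the segment and the loop. They give $-\frac18+\frac14=\frac18$, which is the known value.

\subsection{The $b$-conjecture}

For three profiles, the Goulden--Jackson polynomial $\mathsf H(b)$ satisfies $\mathsf H(0)=O$ and $\mathsf H(1)=O+N$. Here $O$ and $N$ are the numbers of rooted orientable and non-orientable hypermaps with these profiles. The $b$-conjecture \cite{GJb} predicts that the coefficients of $\mathsf H$ are nonnegative integers.

In Euler genus $2$, the degree bound of \cite{DF} and the duality of Jack polynomials (see \cite{LaC}) give
\[
\mathsf H(b)=O\,(1+b)+(N-O)\,b^2 .
\]
In this case the conjecture says that $N\geq O$.

\begin{cor}
For odd profiles of Euler genus $2g$, we have $N\geq\bigl|(2^g-1)O_+-(2^g+1)O_-\bigr|$. For $g=1$,
\[
\mathsf H(b)=O\,(1+b)+2\,(N_--2O_-)\,b^2 .
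\]
In particular, the $b$-conjecture holds for odd profiles of Euler genus $2$ whenever $O_-=0$ or $O_-\geq O_+$.
\end{cor}

\begin{proof}
The inequality is immediate from Corollary~\ref{cor:NO}. For $g=1$, that corollary gives $N=O_+-3O_-+2N_-$, hence $N-O=2N_--4O_-$. This is nonnegative if $O_-=0$. If $O_-\geq O_+$, then $N\geq3O_--O_+\geq O$.
\end{proof}

\begin{ex}
Take the profiles $(3^m)$, $(3^m)$, $(5,3^{m-2},1)$ with $m\geq2$. A complex covering with these profiles is a torus. Let $P_5$ and $P_1$ be its points of ramification index $5$ and $1$ in the third fibre. The three fibres are linearly equivalent, which gives $\vartheta_f^{\otimes3}\cong\mathcal O(P_5-P_1)$. This bundle is nontrivial, so $h^0(\vartheta_f)=0$. Hence $O_-=0$, and the conjecture holds for every $m$.
\end{ex}

We leave open the inequality $N_-\geq2O_-$ in general. It would also be interesting to have a bijective proof of Corollary~\ref{cor:NO}.

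\begin{thebibliography}{ABDKS}

\bibitem[ABDKS]{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin. Topological recursion for spin enumeration of hypermaps. arXiv:2610.20464.

\bibitem[ACEH]{ACEH} A.~Alexandrov, G.~Chapuy, B.~Eynard, J.~Harnad. Weighted Hurwitz numbers and topological recursion. \emph{Comm. Math. Phys.} 375 (2020).

\bibitem[Ale]{Ale} A.~Alexandrov. Generalized Br\'ezin--Gross--Witten tau-function as a hypergeometric solution of the BKP hierarchy. arXiv:2103.17117.

\bibitem[AS]{AS} A.~Alexandrov, S.~Shadrin. Elements of spin Hurwitz theory: closed algebraic formulas, blobbed topological recursion, and a proof of the Giacchetto--Kramer--Lewa\'nski conjecture. arXiv:2105.12493.

\bibitem[BCCG]{BCCG} V.~Bonzom, G.~Chapuy, S.~Charbonnier, E.~Garcia-Failde. Topological recursion for Orlov--Scherbin tau functions, and constellations with internal faces. arXiv:2206.14768.

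\bibitem[BCD]{BCD} V.~Bonzom, G.~Chapuy, M.~Do\l\k{e}ga. $b$-monotone Hurwitz numbers: Virasoro constraints, BKP hierarchy, and $O(N)$-BGW integral. arXiv:2109.01499.

\bibitem[BDKS]{BDKS} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin. Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type. \emph{J. Lond. Math. Soc.} 109 (2024), e12946.

\bibitem[CD]{CD} G.~Chapuy, M.~Do\l\k{e}ga. Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions. arXiv:2004.07824.

\bibitem[CDO]{CDO} N.~K.~Chidambaram, M.~Do\l\k{e}ga, K.~Osuga. $b$-Hurwitz numbers from refined topological recursion. Preprint, 2024.

\bibitem[CGG]{CGG} N.~K.~Chidambaram, E.~Garcia-Failde, A.~Giacchetto. Relations on $\overline{\mathcal M}_{g,n}$ and the negative $r$-spin Witten class. arXiv:2205.15621.

\bibitem[DF]{DF} M.~Do\l\k{e}ga, V.~F\'eray. Cumulants of Jack symmetric functions and the $b$-conjecture. \emph{Trans. Amer. Math. Soc.} 369 (2017).

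\bibitem[EO]{EO} B.~Eynard, N.~Orantin. Invariants of algebraic curves and topological expansion. \emph{Commun. Number Theory Phys.} 1 (2007).

\bibitem[EOP]{EOP} A.~Eskin, A.~Okounkov, R.~Pandharipande. The theta characteristic of a branched covering. \emph{Adv. Math.} 217 (2008).

\bibitem[GI]{GI} P.~Georgieva, E.-N.~Ionel. A Klein TQFT: the local real Gromov--Witten theory of curves. \emph{Adv. Math.} 391 (2021).

\bibitem[GJa]{GJa} I.~P.~Goulden, D.~M.~Jackson. Maps in locally orientable surfaces, the double coset algebra, and zonal polynomials. \emph{Canad. J. Math.} 48 (1996), 569--584.

\bibitem[GJb]{GJb} I.~P.~Goulden, D.~M.~Jackson. Connection coefficients, matchings, maps and combinatorial conjectures for Jack symmetric functions. \emph{Trans. Amer. Math. Soc.} 348 (1996).

\bibitem[GKL]{GKL} A.~Giacchetto, R.~Kramer, D.~Lewa\'nski. A new spin on Hurwitz theory and ELSV via theta characteristics. arXiv:2104.05697.

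\bibitem[GPH]{GPH} M.~Guay-Paquet, J.~Harnad. Generating functions for weighted Hurwitz numbers. \emph{J. Math. Phys.} 58 (2017).

\bibitem[Gun]{Gun} S.~Gunningham. Spin Hurwitz numbers and topological quantum field theory. \emph{Geom. Topol.} 20 (2016). arXiv:1201.1273.

\bibitem[IZ]{IZ} I.~Itenberg, D.~Zvonkine. Hurwitz numbers for real polynomials. \emph{Comment. Math. Helv.} 93 (2018).

\bibitem[LaC]{LaC} M.~La~Croix. \emph{The combinatorics of the Jack parameter and the genus series for topological maps}. PhD thesis, University of Waterloo, 2009.

\bibitem[Lee]{Lee} J.~Lee. A square root of Hurwitz numbers. arXiv:1807.03631.

\bibitem[LY]{LY} X.~Liu, C.~Yang. $Q$-polynomial expansion for Br\'ezin--Gross--Witten tau-function. arXiv:2104.01357.

\bibitem[Mac]{Mac} I.~G.~Macdonald. \emph{Symmetric functions and Hall polynomials}. Second edition, Oxford University Press, 1995.

\bibitem[MS]{MS} S.~Matsumoto, P.~\'Sniady. Linear versus spin: representation theory of the symmetric groups. \emph{Algebr. Comb.} 3 (2020), 249--280.

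\bibitem[Nor]{Nor} P.~Norbury. A new cohomology class on the moduli space of curves. \emph{Geom. Topol.} 27 (2023).

\bibitem[Orl]{Orl} A.~Yu.~Orlov. Hypergeometric functions related to Schur $Q$-polynomials and BKP equation. arXiv:math-ph/0302011.

\bibitem[Ser]{Ser} J.-P.~Serre. Rev\^etements \`a ramification impaire et th\^eta-caract\'eristiques. \emph{C. R. Acad. Sci. Paris} 311 (1990), 547--552.

\bibitem[Ste]{Ste} J.~R.~Stembridge. On Schur's $Q$-functions and the primitive idempotents of a commutative Hecke algebra. \emph{J. Algebraic Combin.} 1 (1992), 71--95.

\end{thebibliography}

\end{document}
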